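\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\setlist[enumerate]{label=\textnormal{(\roman*)}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\cT}{\mathcal T}

\title{Uniqueness and exact maxima for Steklov eigenvalues\\ of trees with prescribed diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the Steklov eigenvalues $\lambda_j$ of trees of order $n$ and diameter $D$, with the leaves as boundary. For odd $D$, Ai, Lin and Shi [arXiv:2604.12404] reduced the maximization of $\lambda_2$ to two candidate spiders and obtained uniqueness for large $n$. We prove that the maximizer is unique for every order and every odd diameter, and we identify it from the signs of at most two explicit integers. We also find the maximum of every $\lambda_j$ when the order, the diameter and the number of leaves are all prescribed. Finally, we extend the reduction to spiders to the $p$-Laplacian. There uniqueness can fail: for every odd $D\ge5$ and $n\ge D+3$, some exponent $p$ has $\lfloor (n-D+1)/2\rfloor$ maximizers. The proof of uniqueness for $p=2$ is arithmetic, and rests on the interlacing of two integer cubics with coprime leading coefficients.
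\end{abstract}

\section{Introduction}
A shape optimization problem for an eigenvalue asks both for the optimal value and for the shapes that realize it. For Steklov eigenvalues the model result is Weinstock's characterization of the disk \cite{W}, and convex domains of given diameter were treated in \cite{ABHN}. Here we address both questions for trees of given diameter.

Let $T=(V,E)$ be a finite tree with at least three vertices, and let $\delta\Omega$ be its set of leaves. Every function on $\delta\Omega$ has a unique extension $f$ to $V$ with $\sum_{w\sim v}(f(v)-f(w))=0$ for all $v\notin\delta\Omega$. The Dirichlet-to-Neumann operator sends this boundary function to $\omega\mapsto f(\omega)-f(\omega')$, where $\omega'$ is the neighbor of $\omega$. Its eigenvalues
$$
0=\lambda_1(T)<\lambda_2(T)\le\dots\le\lambda_{|\delta\Omega|}(T)
$$
are the Steklov eigenvalues of $T$. The eigenvalue $\lambda_2(T)$ is the case $p=2$ of
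$$
\lambda_{2,p}(T):=\min_f\frac{\sum_{xy\in E}|f(x)-f(y)|^p}{\min_{a\in\mathbb R}\sum_{\omega\in\delta\Omega}|f(\omega)-a|^p},\qquad 1<p<\infty,
$$
where $f\colon V\to\mathbb R$ is nonconstant on $\delta\Omega$. We maximize these quantities over the set $\cT(n,D)$ of trees of order $n$ and diameter $D$, and over the subset $\cT(n,D,b)$ of those with $b$ leaves. Trees are counted up to isomorphism.

The Steklov problem on graphs was introduced in \cite{HHW,HM}; see also the survey \cite{CGGS}. For trees, He and Hua proved that $\lambda_2\le2/D$ and described the equality case \cite{HH,HHflow}. Yu and Yu \cite{YY} bounded higher eigenvalues by comparison with subtrees, and sharp bounds involving the degree appear in \cite{AJLY,WW}. Lin and Zhao \cite{LZ} found the maximum of each $\lambda_j$ for given $n$ and $b$; it equals $1$ when $j\ge3$. They also found the maximum of $\lambda_2$ on $\cT(n,D)$ for even $D$ and for $D=3$.

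The work closest to ours is that of Ai, Lin and Shi \cite{ALS}. To describe it, put
$$
r=\lfloor D/2\rfloor,\qquad s=\lceil r/2\rceil,\qquad M=n-D-1.
$$
If $M=0$, then $\cT(n,D)$ contains only the path, so we assume $M\ge1$ throughout. Call an integer $q$ \emph{admissible} if $q\le M\le qr$. The spider $S(\ell_1,\dots,\ell_b)$ consists of paths of lengths $\ell_1,\dots,\ell_b$ issuing from one vertex. For odd $D$ and admissible $q$, let $A_q$ be the spider with two branches of lengths $r+1$ and $r$, and with $q$ \emph{lateral} branches whose lengths sum to $M$ and differ by at most one. These are the generalized almost seesaw trees of \cite{ALS}.

By \cite[Theorem~1.2]{ALS}, for odd $D$ every maximizer of $\lambda_2$ on $\cT(n,D)$ is $A_q$ with $q=\max\{1,\lfloor M/s\rfloor\}$ or $q=\lceil M/s\rceil$, and the maximizer is unique when $n$ is large in terms of $D$. The refinement \cite[Theorem~4.3]{ALS} compares the two candidates for $M\ge s^2$, but allows a tie whenever a certain threshold is an integer. It leaves the choice between them open for $(s-1)^2$ smaller orders. Our first theorem shows that there is never a tie, and describes how the maximizer changes with the order.

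\begin{theorem}\label{thm:unique}
For every odd $D\ge3$ and every $n\ge D+2$, exactly one tree maximizes $\lambda_2$ on $\cT(n,D)$. For $D\in\{3,5\}$ it is $A_M$. For $D\ge7$ there are non-integers $\mu_1<\mu_2<\cdots$, depending only on $D$, such that, with $\mu_0=0$, the maximizer is $A_q$ precisely when $\mu_{q-1}<M<\mu_q$. For $k\ge1$ they satisfy
\begin{equation}\label{eq:mu}
ks<\mu_k<(k+1)s,\qquad
\Bigl|\mu_k-\frac{k(k+1)}{4k+2}\,D\Bigr|<\frac{3(k+1)^2}{4(D-2)}.
\end{equation}
\end{theorem}

The maximizer can be found without solving any equation. For admissible $q$, set
$$
d_q=r-\lceil M/q\rceil,\qquad w_q=M+q(2d_q+1-r),
$$
$$
P_q(x)=(2x-1)(x+d_q)(x+d_q+1)+x(x-1)(qx+w_q).
$$
When $k$ and $k+1$ are admissible, define the integers
$$
C_k=w_{k+1}d_k(d_k+1)-w_kd_{k+1}(d_{k+1}+1),\qquad R_k=\Res(P_k,P_{k+1}),
$$
where the resultant is the usual $6\times6$ Sylvester determinant.

\begin{theorem}\label{thm:rule}
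Let $D\ge3$ be odd and let $k=\lfloor M/s\rfloor$. The maximizer of $\lambda_2$ on $\cT(n,D)$ is $A_1$ if $k=0$, and $A_k$ if $s\mid M$. In the remaining cases it is as follows.
\begin{enumerate}
\item For $k=1$, it is $A_2$ if $3M>D$, and $A_1$ otherwise.
\item For $k\ge2$, it is $A_{k+1}$ if $C_k<0$ and $R_k<0$, and $A_k$ otherwise.
\end{enumerate}
\end{theorem}

The cases $k=0$ and $s\mid M$, which cover $D\in\{3,5\}$, are already in \cite{ALS}. We next impose the constraints of \cite{LZ} and \cite{ALS} simultaneously and treat every eigenvalue. The class $\cT(n,D,b)$ is nonempty exactly when $b-2$ is admissible.

\begin{theorem}\label{thm:all}
Let $D\ge2$ and let $b-2$ be admissible. For $3\le j\le b$,
$$
\max_{T\in\cT(n,D,b)}\lambda_j(T)=\frac1{h_j},\qquad
h_j:=\max\Bigl\{1,\Bigl\lceil\frac{M-(j-3)r}{b-j+1}\Bigr\rceil\Bigr\}.
$$
For $j=2$, the maximum is $2/D$ if $D$ is even, and is attained only by $A_{b-2}$ if $D$ is odd.
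\end{theorem}

The new part is $j\ge3$. For $j=2$ the even case follows from \cite{HH,LZ}, and the odd case can be extracted from the proofs in \cite{ALS}, whose operations preserve the number of leaves. We obtain it as the case $p=2$ of our last theorem.

\begin{theorem}\label{thm:p}
Let $D\ge3$ be odd.
\begin{enumerate}
\item For every $1<p<\infty$ and every admissible $q$, the unique maximizer of $\lambda_{2,p}$ on $\cT(n,D,q+2)$ is $A_q$.
\item For every $1<p<\infty$ there is an integer $s_p=s_p(n,D)\in[1,r]$, with $|s_p-\frac D{2p}|<\frac32$, such that the maximum of $\lambda_{2,p}$ on $\cT(n,D)$ is attained by $A_q$ for an admissible $q\in\{\lfloor M/s_p\rfloor,\lceil M/s_p\rceil\}$.
\item If $D\ge5$ and $M\ge2$, then for some $p\in(1,\infty)$ there are exactly $\lfloor M/2\rfloor+1$ maximizers of $\lambda_{2,p}$ on $\cT(n,D)$.
\end{enumerate}
\end{theorem}

Thus the shape of the maximizers is explained by convexity, while their uniqueness depends on the exponent. For $p=2$ we locate all roots of $P_k$ and $P_{k+1}$ and show that, in a tie, these cubics would share exactly one root. That root would be rational. The leading coefficients are $k+2$ and $k+3$, so it would be an integer, whereas it lies in $(\frac12,1)$.

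Section~\ref{sec:spider} studies the scalar equation attached to $A_q$, constructs the thresholds $\mu_k$, and excludes ties. Section~\ref{sec:flux} treats arbitrary trees by the boundary-flux method of \cite{ALS}. The four theorems are deduced in Section~\ref{sec:global}.

\section{Profile comparison in the one-center class}\label{sec:spider}

\subsection{The root equation}
In this section $D=2r+1$. Put $\gamma=p-1$ and $J=(r+\frac12,r+1)$. The function
$$
g(\rho)=(r+1-\rho)^{-\gamma}-(\rho-r)^{-\gamma}
$$
increases strictly from $0$ to $\infty$ on $J$. For $\rho\in J$, let $\psi_\rho$ be the piecewise linear function on $[1,r]$ that interpolates $(\rho-m)^{-\gamma}$ at the integers $m$. For real $q\in[M/r,M]$, set
$$
W_q(\rho)=q\,\psi_\rho(M/q).
$$
If $q$ is an integer, this is the sum of $(\rho-\ell)^{-\gamma}$ over the lateral lengths $\ell$ of $A_q$. Since $W_q$ is positive and decreasing in $\rho$, the equation $W_q=g$ has a unique solution $\rho_q\in J$, and
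\begin{equation}\label{eq:sign}
g(\rho)-W_q(\rho)\ \text{ has the sign of }\ \rho-\rho_q\qquad(\rho\in J).
\end{equation}
Statements about signs always include the sign zero. Theorem~\ref{thm:rigid} will show that $\lambda_{2,p}(A_q)=\rho_q^{-\gamma}$, so our aim is to minimize $\rho_q$. The first lemma extends to all $p$ the balancing and unimodality properties found in \cite[Section~2]{ALS}, the latter in a weak form.

\begin{lemma}\label{lem:convex}
\begin{enumerate}
\item If $m_1,\dots,m_q\in[1,r]$ are integers with sum $M$ and $\rho\in J$, then $\sum_i(\rho-m_i)^{-\gamma}\ge W_q(\rho)$. Equality holds exactly when the $m_i$ differ by at most one.
\item Let $s_p$ minimize $\rho_{M/m}$ over $m\in\{1,\dots,r\}$. Then $|s_p-\frac D{2p}|<\frac32$, and $q\mapsto\rho_q$ is nonincreasing on $[M/r,M/s_p]$ and nondecreasing on $[M/s_p,M]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $m\mapsto(\rho-m)^{-\gamma}$ is strictly convex. If $m_i\ge m_j+2$, moving one unit from $m_i$ to $m_j$ therefore lowers the sum. This gives (i).

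For (ii), put $\eta=\rho_{M/s_p}$. By \eqref{eq:sign},
\begin{equation}\label{eq:support}
\psi_\eta(m)\ge m\,g(\eta)/M
\end{equation}
for $m=1,\dots,r$, with equality at $s_p$. Linear interpolation extends \eqref{eq:support} to $[1,r]$, so $\rho_q\ge\eta$ for every real $q\in[M/r,M]$. As $\psi_\rho$ is a maximum of affine functions, $W_q(\rho)$ is convex in $q$. Hence each set $\{q:\rho_q\le\rho\}=\{q:W_q(\rho)\le g(\rho)\}$ is an interval, and it contains $M/s_p$ if it is nonempty. This proves the monotonicity.

By \eqref{eq:support}, the integer $s_p$ maximizes $m(\eta-m)^\gamma$ on $\{1,\dots,r\}$. This function increases strictly up to $\eta/p\in(0,r+1)$ and then decreases strictly. Thus $|s_p-\eta/p|<1$, and we conclude because $0<\eta-D/2<\frac12$.
\end{proof}

\subsection{Thresholds for the profile parameter}
For the rest of this section, $p=2$ and $r\ge3$. In particular $s\ge2$, and $g'>1$ on $J$. We solve the root equation for $M$ rather than for $\rho$. For real $q>0$ and $\rho\in J$, write $g=g(\rho)$ and put
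$$
u_q=\rho-q/g,\qquad c=\lfloor u_q\rfloor,\qquad \theta_q=u_q-c.
$$
Define
\begin{equation}\label{eq:N}
N_q(\rho):=g\cdot(\rho-c)(\rho-c-1)+q(2c+1-\rho)=q\rho-\frac{q^2}{g}-g\,\theta_q(1-\theta_q).
\end{equation}
The two expressions agree because $\rho-c=q/g+\theta_q$. The second shows that $N_q(\rho)$ is continuous in $(q,\rho)$ and equals $qu_q$ whenever $u_q$ is an integer. By continuity, the first holds for a given integer $c$ on the whole range $c\le u_q\le c+1$.

As $\rho$ runs through $J$, the quantity $u_q$ increases strictly from $-\infty$ to $r+1$. Let $J_q$ be the interval $\{\rho\in J:u_q\le r\}$, and note that $J_q\subset J_{q+1}$. Neither $N_q$ nor $J_q$ depends on $M$.

\begin{lemma}\label{lem:N}
The function $N_q$ is strictly increasing on $J_q$. If $q$ is admissible, then $\rho_q\in J_q$ and $N_q(\rho_q)=M$.
\end{lemma}

\begin{proof}
Where $c<u_q<c+1\le r$, we have $\rho-c-1>0$ and $q<g\cdot(\rho-c)$. Hence
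$$
N_q'=g'\cdot(\rho-c)(\rho-c-1)+g\cdot(2\rho-2c-1)-q>0.
$$
Let $q$ be admissible and take $c=\lceil M/q\rceil-1\le r-1$. Since $qc<M\le q(c+1)$, some $\rho$ with $c<u_q\le c+1$ satisfies $N_q(\rho)=M$. At this point
$$
W_q(\rho)=\frac{M-qc}{\rho-c-1}+\frac{q(c+1)-M}{\rho-c}
=\frac{M-q(2c+1-\rho)}{(\rho-c)(\rho-c-1)}=g(\rho),
$$
so $\rho=\rho_q$.
\end{proof}

\begin{proposition}\label{prop:threshold}
For each integer $k\ge1$, the function $N_{k+1}-N_k$ has a unique zero $\tau_k\in J$, and $\mu_k:=N_k(\tau_k)$ satisfies \eqref{eq:mu}. If $k$ and $k+1$ are admissible, then $\rho_k-\rho_{k+1}$ has the sign of $M-\mu_k$.
\end{proposition}

\begin{proof}
\emph{Step 1: a single crossing.}
Differentiating the first expression in \eqref{eq:N} with respect to $q$ gives
\begin{equation}\label{eq:H}
H(\rho):=N_{k+1}(\rho)-N_k(\rho)=\int_k^{k+1}\bigl(2\lfloor u_q\rfloor+1-\rho\bigr)\,dq.
\end{equation}
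Since $2s-1<\rho<2s+1$, the integrand is positive where $u_q\ge s$ and negative where $u_q<s$. Let $\sigma_q\in J$ be the point at which $u_q=s$. Then $\sigma_k<\sigma_{k+1}$, and we have $H<0$ for $\rho\le\sigma_k$ and $H>0$ for $\rho\ge\sigma_{k+1}$.

Between these two points, the integers $c=\lfloor u_k\rfloor$ and $\tilde c=\lfloor u_{k+1}\rfloor$ satisfy $\tilde c<s\le c\le r$, so $2\rho-c-\tilde c-1>1$. On each of the finitely many intervals where they are constant,
$$
H=(c-\tilde c)(2\rho-c-\tilde c-1)\,g-\rho+\text{constant},
$$
and hence $H'>g'-1>0$. Thus $H$ has a unique zero $\tau=\tau_k\in(\sigma_k,\sigma_{k+1})$, and $H(\rho)$ has the sign of $\rho-\tau$.

\smallskip
\noindent\emph{Step 2: location of the threshold.}
In this step everything is evaluated at $\tau$. Using $\lfloor u_q\rfloor>u_q-1$ in \eqref{eq:H}, we get
\begin{equation}\label{eq:gbound}
\frac{2k+1}{g}>\tau-1>\frac{D-2}{2}.
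\end{equation}
Therefore $u_k<\tau-\frac{\tau-1}3<\frac{2r+3}3\le r$, so $\tau\in J_k$. Lemma~\ref{lem:N} now gives
$$
ks=N_k(\sigma_k)<N_k(\tau)=N_{k+1}(\tau)<N_{k+1}(\sigma_{k+1})=(k+1)s.
$$
Put $\phi_q=\theta_q(1-\theta_q)\in[0,\frac14]$. By the second expression in \eqref{eq:N},
$$
(2k+1)\mu_k=(k+1)^2N_k-k^2N_{k+1}=k(k+1)\tau+g\cdot\bigl(k^2\phi_{k+1}-(k+1)^2\phi_k\bigr).
$$
Also $0<\tau-\frac D2=\frac g2(\tau-r)(r+1-\tau)\le\frac g8$. It follows that
$$
\Bigl|(2k+1)\mu_k-\frac{k(k+1)}2D\Bigr|\le\frac38(k+1)^2g,
$$
and \eqref{eq:gbound} completes the proof of \eqref{eq:mu}.

\smallskip
\noindent\emph{Step 3: comparison of the roots.}
We have $\rho_k,\tau\in J_k$ and $\rho_k,\rho_{k+1}\in J_{k+1}$. By Lemma~\ref{lem:N} and Step~1, the numbers
$$
\rho_k-\rho_{k+1},\qquad N_{k+1}(\rho_k)-M=H(\rho_k),\qquad \rho_k-\tau,\qquad M-\mu_k
$$
all have the same sign.
\end{proof}

\subsection{Exclusion of ties}
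Fix integers $k\ge1$ and $M$ with $ks<M<(k+1)s$. Both $k$ and $k+1$ are admissible, since
$$
k+1\le M\le(k+1)s-1\le k(2s-1)\le kr.
$$
Put $m=\lceil M/k\rceil$, so that $s<m\le r$. We regard $F_q=W_q-g$ as a rational function on $\mathbb R$. It is the sum of $1/(\rho-\ell)$ over all branch lengths $\ell$ of $A_q$, so it decreases strictly between its poles. Let $G=F_{k+1}-F_k$.

\begin{lemma}\label{lem:G}
There is $\rho^*>m$ such that $G(\rho)$ has the sign of $\rho-\rho^*$ for all $\rho>m$. Moreover, $\rho_k-\rho_{k+1}$ has the sign of $\rho^*-\rho_k$.
\end{lemma}

\begin{proof}
The lateral lengths $a_i$ of $A_k$ lie in $[s,m]$, and at least one of them equals $m$. The lateral lengths $a_i'$ of $A_{k+1}$ are at most $s$. Hence
$$
(\rho-s)G(\rho)=1-\sum_{i=1}^{k+1}\frac{s-a_i'}{\rho-a_i'}-\sum_{i=1}^{k}\frac{a_i-s}{\rho-a_i}
$$
increases strictly from $-\infty$ to $1$ on $(m,\infty)$. The second claim follows from \eqref{eq:sign} and the identity $F_{k+1}(\rho_k)=G(\rho_k)$.
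\end{proof}

We now turn to the cubics $P_q$. Let $q$ be admissible, write $d=d_q$, and let $t\in[1,q]$ be the number of lateral branches of $A_q$ of length $r-d$. The others have length $r-d-1$, and $w_q=qd+t$. Therefore
\begin{equation}\label{eq:PF}
W_q(r+x)=\frac{qx+w_q}{(x+d)(x+d+1)},\qquad
P_q(x)=x(x-1)(x+d)(x+d+1)F_q(r+x).
\end{equation}
The leading coefficient of $P_q$ is $q+2$, and
\begin{align*}
P_q(0)&=-d(d+1),& P_q(-d)&=d(d+1)t,\\
P_q(-d-t/q)&\ge0,& P_q(-d-1)&=(d+1)(d+2)(t-q)\le0.
\end{align*}
So $P_q$ has three distinct real roots $\xi_1>\xi_2>\xi_3$, located as follows:
\begin{equation}\label{eq:roots}
\xi_1=\rho_q-r\in(\tfrac12,1),\qquad
\begin{cases}\xi_2\in(-d,0)&\text{if }d\ge1,\\ \xi_2=0&\text{if }d=0,\end{cases}
\qquad \xi_3\in[-d-1,-d-t/q].
\end{equation}
Denote these roots by $\alpha_i$ for $q=k$ and by $\beta_i$ for $q=k+1$.

\begin{lemma}\label{lem:interlace}
Let $k\ge2$. Then $\beta_3<\alpha_3<\beta_2$. If $\rho^*>r$, then also $\beta_2<\alpha_2$.
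\end{lemma}

\begin{proof}
Write $d=d_k=r-m$ and $M=k(m-1)+t$ with $1\le t\le k$. Since $d_{k+1}\ge r-s\ge d+1$, \eqref{eq:roots} gives $\beta_3<-d_{k+1}\le\alpha_3$. It also shows that $r+\beta_2$ is a zero of $F_{k+1}$ in the interval $I=(r-d_{k+1},r)$, on which $F_{k+1}$ has no pole and is strictly decreasing.

From $k(m-1)\le M-1\le(k+1)s-2$ we get $m\le s+1+\frac{s-2}k\le\frac{3s}2$. As $2s\le r+1=m+d+1$, this yields
\begin{equation}\label{eq:md}
m\le3d+3.
\end{equation}

\noindent\emph{Case 1: $d\ge1$.}
Suppose that $\beta_2\le\alpha_3$, and put $\rho=r+\beta_2$. Then $\rho\le m-t/k$, so by \eqref{eq:md}
$$
(k+1)\rho-M\le m+k-t-\frac{(k+1)t}k<m+k-2\le3d+k+1.
$$
Since $\rho$ exceeds every lateral length of $A_{k+1}$, the Cauchy--Schwarz inequality gives
$$
W_{k+1}(\rho)\ge\frac{(k+1)^2}{(k+1)\rho-M}>\frac{(k+1)^2}{3d+k+1}\ge\frac3{d+1}.
$$
The last step is equivalent to $(k-2)\bigl((k+4)(d+1)-3\bigr)\ge0$. On the other hand, $\rho<r-d$ implies
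$$
g(\rho)=\frac1{r+1-\rho}+\frac1{r-\rho}<\frac1{d+1}+\frac1d\le\frac3{d+1}.
$$
This contradicts $F_{k+1}(\rho)=0$. Hence $\alpha_3<\beta_2$.

Next, $r+\alpha_2$ is a zero of $F_k$ in $(m,r)\subset I$. If $\rho^*>r$, Lemma~\ref{lem:G} gives $F_{k+1}(r+\alpha_2)=G(r+\alpha_2)<0$, and therefore $\beta_2<\alpha_2$.

\smallskip
\noindent\emph{Case 2: $d=0$.}
Here $\beta_2<0=\alpha_2$. By \eqref{eq:md} we have $r=m=3$, so $s=2$, $M=2k+1$, $t=1$ and $I=(2,3)$. Since $P_k(-1)<0$, the point $r+\alpha_3$ lies in $I$ and is a zero of $F_k$. On $I$,
$$
G(\rho)=\frac1{\rho-1}+\frac1{\rho-2}+\frac1{3-\rho}>0.
$$
Thus $F_{k+1}(r+\alpha_3)>0$, which gives $\alpha_3<\beta_2$.
\end{proof}

With the smaller roots separated, we can compare the largest ones.

\begin{theorem}\label{thm:notie}
Let $r\ge3$, $k\ge1$ and $M$ be integers with $ks<M<(k+1)s$. Then $\rho_k\ne\rho_{k+1}$. For $k=1$, we have $\rho_2<\rho_1$ if and only if $3M>D$. For $k\ge2$, we have $\rho_{k+1}<\rho_k$ if and only if $C_k<0$ and $R_k<0$.
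\end{theorem}

\begin{proof}
Let $k=1$. The lateral lengths are $M$ for $A_1$, and $\lceil M/2\rceil,\lfloor M/2\rfloor$ for $A_2$. Solving $G=0$ gives $\rho^*=3M/2$ for even $M$. For odd $M$, where $M\ge3$, it gives
$$
\rho^*=M+\tfrac12\sqrt{M^2-1}\in\Bigl(\frac{3M-1}2,\frac{3M}2\Bigr).
$$
If $3M\le D$, then $\rho^*\le r+\frac12<\rho_1$. If $3M>D$, then $3M\ge2r+2$ for even $M$ and $3M\ge2r+3$ for odd $M$, so $\rho^*\ge r+1>\rho_1$. Lemma~\ref{lem:G} settles both cases.

Now let $k\ge2$. We claim that $C_k<0$ if and only if $\rho^*>r$. If $d_k=0$, both statements are true. If $d_k\ge1$, then $r>m$, and $C_k$ has the sign of $G(r)$ by \eqref{eq:PF}; so the claim follows from Lemma~\ref{lem:G}. In particular, if $C_k\ge0$, then $\rho^*<\rho_k$ and hence $\rho_k<\rho_{k+1}$.

Assume that $C_k<0$. By Lemma~\ref{lem:interlace},
\begin{equation}\label{eq:order}
\beta_3<\alpha_3<\beta_2<\alpha_2\le0<\min\{\alpha_1,\beta_1\}.
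\end{equation}
Suppose that $\alpha_1=\beta_1$. Then the two cubics, whose roots are simple, have exactly one common root. Their greatest common divisor in $\mathbb Q[x]$ is thus linear, and $\alpha_1$ is rational. By the rational root theorem, its reduced denominator divides both $k+2$ and $k+3$. So $\alpha_1$ is an integer, contrary to $\frac12<\alpha_1<1$. This proves $\rho_k\ne\rho_{k+1}$.

Finally,
$$
R_k=(k+2)^3P_{k+1}(\alpha_1)P_{k+1}(\alpha_2)P_{k+1}(\alpha_3).
$$
By \eqref{eq:order}, $P_{k+1}(\alpha_3)>0>P_{k+1}(\alpha_2)$, and $P_{k+1}(\alpha_1)$ has the sign of $\alpha_1-\beta_1$. Hence $R_k<0$ exactly when $\rho_{k+1}<\rho_k$.
\end{proof}

\section{Boundary fluxes and arbitrary trees}\label{sec:flux}

\subsection{The inverse variational principle}
We return to general $p$ and put $p'=p/(p-1)$. Let $Z$ be the space of \emph{fluxes}, that is, of vectors $z\in\mathbb R^{\delta\Omega}$ with zero sum. Root $T$ at an interior vertex, let $U_e$ be the set of leaves that the edge $e$ separates from the root, and define
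$$
Q_T(z)=\sum_{e\in E}\Bigl|\sum_{\omega\in U_e}z_\omega\Bigr|^{p'},\qquad
\rho(T)=\lambda_{2,p}(T)^{-1/(p-1)}.
$$
For $z\in Z$, the value $Q_T(z)$ does not depend on the root. When $p=2$, \cite[Propositions~3.1 and~3.2]{ALS} show that $Q_T$ is the quadratic form of the inverse of the Dirichlet-to-Neumann operator on $Z$. Its eigenvalues are then
\begin{equation}\label{eq:inverse}
1/\lambda_2(T)\ge\dots\ge1/\lambda_{|\delta\Omega|}(T).
\end{equation}
The resulting formula for $\lambda_2$ extends to every $p$ by duality.

\begin{proposition}\label{prop:dual}
For $1<p<\infty$, we have $\rho(T)=\max_{0\ne z\in Z}Q_T(z)/\|z\|_{p'}^{p'}$.
\end{proposition}

\begin{proof}
On a tree, every $y\in\mathbb R^E$ is the vector of increments, away from the root, of a function $f$ that is unique up to a constant. Define $K\colon\ell^p(E)\to\ell^p(\delta\Omega)/\mathbb R\mathbf 1$ by $Ky=f|_{\delta\Omega}$. Then $\|K\|^p=1/\lambda_{2,p}(T)$. The dual of the quotient space is $Z$ with the $\ell^{p'}$ norm, and
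$$
\sum_\omega z_\omega f(\omega)=\sum_ey_e\sum_{\omega\in U_e}z_\omega\qquad(z\in Z).
$$
Thus $Q_T(z)=\|K^*z\|_{p'}^{p'}$, and the maximum equals $\|K^*\|^{p'}=\|K\|^{p'}=\rho(T)$.
\end{proof}

Taking the values $1$ and $-1$ at the ends of a longest path gives $\rho(T)\ge D/2$. For $p=2$ this is the bound of He and Hua \cite{HH}.

\subsection{Long paths and higher eigenvalues}
We use the standard greedy decomposition of a tree into long paths. Let $T\in\cT(n,D,b)$, and let $T_2$ be a longest path, with ends $\omega_1,\omega_2$. For $i\ge3$, as long as $T_{i-1}\ne T$, choose a vertex $\omega_i$ farthest from $T_{i-1}$. Let $\Pi_i$ be the path from $\omega_i$ to the nearest vertex $v_i$ of $T_{i-1}$, let $\ell_i$ be its length, and put $T_i=T_{i-1}\cup\Pi_i$.

Each $\omega_i$ is a leaf of $T$, so the process ends with $T_b=T$. Since $T_2$ is a longest path, $\ell_3\le r$. Hence
\begin{equation}\label{eq:lengths}
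r\ge\ell_3\ge\dots\ge\ell_b\ge1,\qquad \ell_3+\dots+\ell_b=M.
\end{equation}
In particular $b-2$ is admissible. Conversely, any sequence satisfying \eqref{eq:lengths} gives a tree $S(D-r,r,\ell_3,\dots,\ell_b)\in\cT(n,D,b)$.

The next estimate is in the spirit of the subtree comparisons of Yu and Yu \cite{YY}.

\begin{lemma}\label{lem:higher}
For $3\le j\le b$, we have $\lambda_j(T)\le1/\ell_j$.
\end{lemma}

\begin{proof}
The tree $T_j$ has leaves $\omega_1,\dots,\omega_j$, and its vertices of degree at least three are $v_3,\dots,v_j$, possibly with repetitions. We claim that $\dist(\omega_i,v_a)\ge\ell_j$ for $1\le i\le j$ and $3\le a\le j$.

If $a\le i$, then $v_a\in T_{i-1}$, so the distance is at least $\ell_i\ge\ell_j$. Let $a>i$, and suppose that $\dist(\omega_i,v_a)<\ell_a$. If $i\ge3$, then
$$
\dist(\omega_a,T_{i-1})=\ell_a+\dist(v_a,T_{i-1})>\dist(\omega_i,T_{i-1}),
$$
contrary to the choice of $\omega_i$. If $i\le2$, the same inequality with $\omega_{3-i}$ in place of $T_{i-1}$ gives a path longer than $D$. So $\dist(\omega_i,v_a)\ge\ell_a\ge\ell_j$, and the claim holds.

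The $j$ pendant paths of $T_j$ are therefore edge-disjoint paths of length at least $\ell_j$. Take $p=2$ and a flux $z$ supported on $\{\omega_1,\dots,\omega_j\}$. Each edge of the pendant path at $\omega_i$ contributes $z_{\omega_i}^2$ to $Q_T(z)$. Thus $Q_T(z)\ge\ell_j\|z\|_2^2$ on a space of dimension $j-1$, and we conclude by \eqref{eq:inverse} and the min--max principle.
\end{proof}

\subsection{Rigidity for the first nonzero eigenvalue}
Step~2 of the next proof adapts two ideas from \cite[Lemma~3.5 and Theorem~3.6]{ALS}: each edge is charged to a leaf, and the test flux has constant sign on either side of the central edge. A single convexity inequality then takes the place of their successive branch transfers.

\begin{theorem}\label{thm:rigid}
Let $D=2r+1$, $1<p<\infty$ and $T\in\cT(n,D,q+2)$. Then $\rho(T)\ge\rho_q$, with equality if and only if $T\cong A_q$.
\end{theorem}

\begin{proof}
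Recall that $\gamma=p-1=p/p'$.

\smallskip
\noindent\emph{Step 1: the spider $A_q$.}
Let $m_1=r+1,\ m_2=r,\ m_3,\dots,m_{q+2}$ be its branch lengths, and let $\rho=\rho_q$. The root equation says that $\sum_{i\ge2}(\rho-m_i)^{-\gamma}=(m_1-\rho)^{-\gamma}$. For $z\in Z$, H\"older's inequality gives
$$
|z_1|^{p'}=\Bigl|\sum_{i\ge2}z_i\Bigr|^{p'}
\le\Bigl(\sum_{i\ge2}(\rho-m_i)^{-\gamma}\Bigr)^{1/\gamma}\sum_{i\ge2}(\rho-m_i)|z_i|^{p'}
=\sum_{i\ge2}\frac{\rho-m_i}{m_1-\rho}|z_i|^{p'}.
$$
Hence $Q_{A_q}(z)=\sum_im_i|z_i|^{p'}\le\rho\|z\|_{p'}^{p'}$, that is, $\rho(A_q)\le\rho_q$.

\smallskip
\noindent\emph{Step 2: the lower bound.}
Now let $\rho=\rho(T)\ge r+\frac12$. If $\rho\ge r+1$, then $\rho>\rho_q$, so assume $\rho<r+1$. Let $e_0$ be the middle edge of $T_2$. Let $\Pi_1\ni\omega_1$ and $\Pi_2\ni\omega_2$ be the components of $T_2-e_0$, and put $\ell_1=\ell_2=r$. The paths $\Pi_i$ partition $E\setminus\{e_0\}$, and each edge of $\Pi_i$ separates $\omega_i$ from $e_0$.

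Let $X$ and $Y$ be the sums of $(\rho-\ell_i)^{-\gamma}$ over the leaves $\omega_i$ on the two sides of $e_0$. Define a flux by $z_i=(\rho-\ell_i)^{-\gamma}/X$ on the first side and $z_i=-(\rho-\ell_i)^{-\gamma}/Y$ on the second. The edge $e_0$ contributes $1$ to $Q_T(z)$. An edge of $\Pi_i$ contributes at least $|z_i|^{p'}$, with equality only if $\omega_i$ is the sole leaf that it separates from $e_0$. Therefore
\begin{equation}\label{eq:test}
\rho\|z\|_{p'}^{p'}\ge Q_T(z)\ge1+\sum_i\ell_i|z_i|^{p'}.
\end{equation}
Put $a=(\rho-r)^{-\gamma}$ and $L=\sum_{i\ge3}(\rho-\ell_i)^{-\gamma}$. Then $X,Y\ge a$ and $X+Y=2a+L$. By \eqref{eq:test} and the strict convexity of $x\mapsto x^{-1/\gamma}$,
\begin{equation}\label{eq:XY}
1\le\sum_i(\rho-\ell_i)|z_i|^{p'}=X^{-1/\gamma}+Y^{-1/\gamma}\le(\rho-r)+(a+L)^{-1/\gamma}.
\end{equation}
This rearranges to $L\le g(\rho)$. As $L>0$, we have $\rho\in J$. Lemma~\ref{lem:convex}(i) gives $W_q(\rho)\le L\le g(\rho)$, so $\rho\ge\rho_q$. Together with Step~1, this also proves $\rho(A_q)=\rho_q$.

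\smallskip
\noindent\emph{Step 3: equality.}
If $\rho=\rho_q$, then $W_q(\rho)=L=g(\rho)$. So $\ell_3,\dots,\ell_{q+2}$ differ by at most one, and equality holds throughout \eqref{eq:XY} and \eqref{eq:test}. Equality in \eqref{eq:XY} forces $X=a$ or $Y=a$, so one side of $e_0$ is a path of length $r$. Equality in \eqref{eq:test} forces all branching to occur at the ends of $e_0$. Hence $T=S(r+1,r,\ell_3,\dots,\ell_{q+2})\cong A_q$.
\end{proof}

\section{Global classification}\label{sec:global}
By Theorem~\ref{thm:rigid}, for odd $D$ the maximizers of $\lambda_{2,p}$ on $\cT(n,D)$ are exactly the trees $A_q$ for which the admissible integer $q$ minimizes $\rho_q$.

\subsection{The maximizer at each order}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
If $r=1$, only $q=M$ is admissible. If $r=2$, then $W_q(\rho)=\frac{M-q}{\rho-2}+\frac{2q-M}{\rho-1}$ is strictly decreasing in $q$ for $\rho\in J$. So $q=M$ is the unique minimizer of $\rho_q$.

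Let $r\ge3$, and take $\mu_k$ from Proposition~\ref{prop:threshold}. These numbers satisfy \eqref{eq:mu}, so they increase to infinity. If $\mu_k$ were an integer, then at the order with $M=\mu_k$ we would have $ks<M<(k+1)s$ and $\rho_k=\rho_{k+1}$. Theorem~\ref{thm:notie} excludes this.

Every integer $M\ge1$ therefore satisfies $\mu_{q-1}<M<\mu_q$ for exactly one $q$. This $q$ is admissible, because
$$
q\le(q-1)s+1\le M\le(q+1)s-1\le qr.
$$
The admissible integers are consecutive. Whenever $k$ and $k+1$ are among them, Proposition~\ref{prop:threshold} gives $\rho_k>\rho_{k+1}$ for $k<q$ and $\rho_k<\rho_{k+1}$ for $k\ge q$. Hence $A_q$ is the unique maximizer.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
For $r\le2$ we have $s=1$ and $k=M$, and Theorem~\ref{thm:unique} gives the claim. Let $r\ge3$. If $k=0$, then $M<\mu_1$. If $M=ks$, then $\mu_{k-1}<M<\mu_k$. Otherwise $\mu_{k-1}<M<\mu_{k+1}$, so the maximizer is $A_k$ or $A_{k+1}$, and Theorem~\ref{thm:notie} decides between them.
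\end{proof}

We illustrate the rule on two of the orders not decided in \cite[Theorem~4.3(v)]{ALS}; both have $s=3$ and $k=2$. For $(n,D)=(19,11)$,
$$
P_2=2(2x+1)(x^2+x-1),\qquad P_3=5x^3+13x^2-6,\qquad C_2=-4,\qquad R_2=-216,
$$
so the maximizer is $A_3=S(6,5,3,2,2)$. For $(n,D)=(22,13)$,
$$
P_2=(x+3)(4x^2+x-2),\qquad P_3=5x^3+21x^2+6x-12,\qquad C_2=-6,\qquad R_2=96,
$$
so the maximizer is $A_2=S(7,6,4,4)$.

\subsection{A prescribed number of leaves}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Here $p=2$. For $j=2$ and odd $D$, apply Theorem~\ref{thm:rigid}. For $D=2r$, every spider $S(r,r,\ell_3,\dots,\ell_b)$ satisfying \eqref{eq:lengths} has $Q_T(z)\le r\|z\|_2^2$, and so attains the bound $\lambda_2\le2/D$.

Let $j\ge3$ and $h=h_j$. For $T\in\cT(n,D,b)$, \eqref{eq:lengths} gives
$$
M\le(j-3)r+(b-j+1)\ell_j.
$$
Thus $\ell_j\ge h$, and $\lambda_j(T)\le1/h$ by Lemma~\ref{lem:higher}.

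To attain this bound, note that $1\le h\le r$ and
$$
b-2\le M\le(j-3)r+(b-j+1)h.
$$
We may therefore write $M$ as a sum of $j-3$ integers in $[1,r]$ and $b-j+1$ integers in $[1,h]$. Start with a path $x_0x_1\cdots x_D$. Attach paths with the lengths in the first group at $x_r$, and paths with the lengths in the second group at $x_h$. In the resulting tree $T$, every vertex other than $x_D$ is within distance $r$ of $x_r$, while $\dist(x_D,x_r)=D-r$. Hence $T\in\cT(n,D,b)$.

The fluxes supported on $x_0$ and the leaves of the second group form a subspace of $Z$ of codimension $j-2$. These leaves are joined to $x_h$ by edge-disjoint paths of length at most $h$, and no other edge contributes to $Q_T$. So $Q_T(z)\le h\|z\|_2^2$ on this subspace. By \eqref{eq:inverse} and the min--max principle, $\lambda_j(T)\ge1/h$.
\end{proof}

\subsection{Other exponents}

\begin{proof}[Proof of Theorem~\ref{thm:p}]
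Part (i) is Theorem~\ref{thm:rigid}, and part (ii) follows from it and Lemma~\ref{lem:convex}(ii).

For (iii), let $r\ge2$ and consider the root $\eta=\rho_M\in J$ as a function of $\gamma\in(0,\infty)$. It is continuous by the implicit function theorem, and $\frac r{r-1}\le\frac{\eta-1}{\eta-2}\le3$. Hence $\bigl(\frac{\eta-1}{\eta-2}\bigr)^\gamma$ tends to $1$ as $\gamma\to0$ and to $\infty$ as $\gamma\to\infty$. Choose $\gamma$ for which it equals $2$.

The function $\varphi(m)=m(\eta-m)^\gamma$ then satisfies $\varphi(1)=\varphi(2)=M/g(\eta)$. Since $\varphi$ first increases strictly and then decreases strictly, $\varphi(m)<M/g(\eta)$ for $3\le m\le r$. At the integers we have $\psi_\eta(m)=m/\varphi(m)$. So \eqref{eq:support} holds with equality on $[1,2]$ and strictly on $(2,r]$. By \eqref{eq:sign}, $\rho_q=\eta$ for $M/2\le q\le M$, and $\rho_q>\eta$ for all other admissible $q$. The maximizers are therefore the $\lfloor M/2\rfloor+1$ trees $A_q$ with $\lceil M/2\rceil\le q\le M$. They are pairwise nonisomorphic, as they have different numbers of leaves.
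\end{proof}

\begin{thebibliography}{99}
\bibitem{AJLY} J. Ai, Y. Ji, X. Lian and K. Yang, Effect of edge-stretching on Steklov eigenvalues and sharp Steklov eigenvalue bounds on leaf--boundary trees, arXiv:2603.26251.
\bibitem{ALS} J. Ai, H. Lin and Y. Shi, Maximizing the Steklov eigenvalues on trees with a diameter constraint, arXiv:2604.12404.
\bibitem{ABHN} A. Al Sayed, B. Bogosel, A. Henrot and F. Nacry, Maximization of the Steklov eigenvalues with a diameter constraint, \emph{SIAM J. Math. Anal.} 53 (2021).
\bibitem{CGGS} B. Colbois, A. Girouard, C. Gordon and D. Sher, Some recent developments on the Steklov eigenvalue problem, \emph{Rev. Mat. Complut.} 37 (2024).
\bibitem{HM} A. Hassannezhad and L. Miclo, Higher order Cheeger inequalities for Steklov eigenvalues, \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 53 (2020).
\bibitem{HH} Z. He and B. Hua, Upper bounds for the Steklov eigenvalues on trees, \emph{Calc. Var. Partial Differential Equations} 61 (2022).
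\bibitem{HHflow} Z. He and B. Hua, Steklov flows on trees and applications, arXiv:2103.07696.
\bibitem{HHW} B. Hua, Y. Huang and Z. Wang, First eigenvalue estimates of Dirichlet-to-Neumann operators on graphs, \emph{Calc. Var. Partial Differential Equations} 56 (2017).
\bibitem{LZ} H. Lin and D. Zhao, Maximize the Steklov eigenvalue of trees, \emph{Bull. Lond. Math. Soc.} (2025); arXiv:2412.12787.
\bibitem{WW} L. Wang and T. Wang, Weinstock inequality on regular trees, arXiv:2609.06067.
\bibitem{W} R. Weinstock, Inequalities for a classical eigenvalue problem, \emph{J. Rational Mech. Anal.} 3 (1954).
\bibitem{YY} C. Yu and Y. Yu, Monotonicity of Steklov eigenvalues on graphs and applications, \emph{Calc. Var. Partial Differential Equations} 63 (2024).
\end{thebibliography}

\end{document}
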